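\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,hmargin=26mm,vmargin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dS}{\dim_{\mathrm S}}
\newcommand{\dH}{\dim_{\mathrm H}}
\DeclareMathOperator{\hDim}{Dim_H}
\DeclareMathOperator{\ex}{ex}
\allowdisplaybreaks[1]

\title[Exceptional sets for macroscopic projections]{Exceptional sets in the projection theorem for macroscopic intermediate dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

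\begin{document}

\begin{abstract}
Li and Xi proved that two capacity profiles give the lower and upper macroscopic intermediate dimensions of the projection of a Borel set $E\subset\R^d$ onto almost every $m$-plane. We determine exactly which families of planes can be exceptional in this theorem, with no regularity assumption on $E$. They are the countable unions of sets of Schubert dimension less than $m$, a covering dimension built from the varieties $\{V:V\perp e\}$. If $\theta>0$ and the profile is $a<s$, the planes on which the dimension reaches $s$ form a set of Hausdorff dimension at most $m(d-m-1)+a(\theta+(1-\theta)m/s)$ in the upper case and $m(d-m-1)+am/s$ in the lower case. Both bounds are always attained. We also bound the set on which the dimension falls. For $\theta>0$ this bound is optimal near the typical value in all dimensions, and in the whole range for lines and hyperplanes. As an application we characterize the measures on the Grassmannian for which the projection theorem holds.
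\end{abstract}

\maketitle

\section{Introduction and main results}

An almost-everywhere projection theorem raises the question of how large its exceptional set can be. For Hausdorff dimension, estimates and examples go back to Kaufman and Mattila \cite{Kaufman,KM}. Ren and Wang \cite{RW} found the optimal planar bound, and Cholak et al.\ \cite{CC} extended it to projections onto lines and hyperplanes. Exceptional directions for box and packing dimensions are estimated through capacity profiles in \cite{F21}. The projection theorem for the intermediate dimensions of \cite{FFK} is due to Burrell, Falconer and Fraser \cite{BFF}.

At large scales, Marstrand-type theorems are known for counting and mass dimensions \cite{LM,Glasscock} and, by Daw and Seuret \cite{DS}, for the macroscopic Hausdorff dimension $\hDim$ of Barlow and Taylor \cite{BT}. Following \cite{LXZ}, Li and Xi \cite{LX} introduced macroscopic intermediate dimensions and computed them for almost every projection. Here the formula can fail in two ways. The dimension may fall, as it does for compact sets. It may also rise, because remote parts of a set can be projected near the origin; see \cite{Bo,FFKa} for related effects. We describe the exceptional sets and measure both kinds of failure.

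We recall the definitions from \cite{LX}. Balls are open, $S_0=B(0,1)$, and $S_n=B(0,2^n)\setminus B(0,2^{n-1})$ for $n\ge1$. For $\theta\in[0,1]$ and $n\ge N$, let $\mathcal H^{s,\theta}_{n,N}(E)$ be the infimum of $\sum_i(r_i/2^n)^s$ over covers of $E\cap S_n$ by balls centred in $S_n$ with radii $1\le r_i\le2^{n-N\theta}$. Then
\[
 \D^-_\theta(E)=\inf\Big\{s\ge0:\liminf_{N\to\infty}\frac1N\log\sum_{n\ge N}\mathcal H^{s,\theta}_{n,N}(E)\le0\Big\},
\]
and $\D^+_\theta(E)$ is defined with $\limsup$. Both equal $\hDim E$ at $\theta=0$.

Fix integers $1\le m<d$ and write $\langle z\rangle=\max\{1,|z|\}$. For $R\ge1$ and $0<s<m$, the capacity $C_R^{s,m}(A)$ is the reciprocal of the infimum of
\[
 \iint\min\{\langle x-y\rangle^{-s},R^{m-s}\langle x-y\rangle^{-m}\}\,d\mu(x)\,d\mu(y)
\]
over finitely supported probability measures $\mu$ on $A$, and is zero for $A=\varnothing$. The lower profile is
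\[
 \D^{-,m}_\theta(E)=\inf\Big\{s\in(0,m):\liminf_{N\to\infty}\frac1N\log\sum_{n\ge N}2^{-ns}C^{s,m}_{2^{n-N\theta}}(E\cap S_n)\le0\Big\},
\]
with $\inf\varnothing=m$. The upper profile $\D^{+,m}_\theta(E)$ uses $\limsup$. Let $P_V$ be the orthogonal projection onto $V\in G(d,m)$, and put
\[
 \X(E)=\{V:\D^\pm_\theta(P_VE)\ne\D^{\pm,m}_\theta(E)\text{ for some }\theta\in[0,1]\text{ and some sign}\}.
\]
Theorem~1.1 of \cite{LX} says that, for Borel $E$, this set is null for the invariant measure $\gamma_{d,m}$.

For a unit vector $e$ and $\rho>0$ let $\Omega(e,\rho)=\{V\in G(d,m):|P_Ve|\le\rho\}$. This is a neighbourhood of the Schubert variety $\{V:V\perp e\}$. We define the \emph{Schubert dimension} of $X\subset G(d,m)$ by
\[
 \dS X=\inf\Big\{b>0:\inf\Big\{\sum_i\rho_i^b:X\subset\bigcup_i\Omega(e_i,\rho_i)\Big\}=0\Big\}.
\]
For $m=d-1$ it is the Hausdorff dimension $\dH X$. For $(d,m)=(3,1)$ it is the projective form of the tube dimension of Py\"or\"al\"a, Shmerkin, Suomala and Wu \cite{PSSW}. Our main result is as follows.

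\begin{theorem}\label{thm:main}
For $X\subset G(d,m)$ the following are equivalent.
\begin{enumerate}
\item $X\subset\X(E)$ for some $E\subset\R^d$.
\item $X\subset\X(E)$ for some $E\subset\Z^d$.
\item $X$ is a countable union of sets of Schubert dimension less than $m$.
\end{enumerate}
\end{theorem}

A set with $\dS X<m$ has $\dH X<m(d-m)$ by Lemma~\ref{lem:schubert}. Thus Theorem~\ref{thm:main} contains the theorem of Li and Xi, and it replaces the null sets by the smallest class for which the statement is true.

The next theorem measures the rise in dimension. For $0\le a<s\le m$ and $0<\theta\le1$ put
\[
 \beta^\pm_0(a,s)=a,\qquad
 \beta^+_\theta(a,s)=a\Big(\theta+(1-\theta)\frac ms\Big),\qquad
 \beta^-_\theta(a,s)=\frac{am}s.
\]

\begin{theorem}\label{thm:rise}
\begin{enumerate}
\item Fix a sign, $\theta\in[0,1]$ and $0\le a<s\le m$. If $E\subset\R^d$ and $\D^{\pm,m}_\theta(E)=a$, then $X=\{V:\D^\pm_\theta(P_VE)\ge s\}$ satisfies
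\[
 \dS X\le\beta^\pm_\theta(a,s),\qquad \dH X\le m(d-m-1)+\beta^\pm_\theta(a,s).
\]
For some such $E$ both inequalities are equalities.
\item Let $0<\theta<1$, $0<a<m$, and let $f:G(d,m)\to[0,m]$ be any function. There is a set $E$ with $\D^{+,m}_\theta(E)=a$ and $\D^+_\theta(P_VE)\ge f(V)$ for every $V$ if and only if
\[
 \dS\{f\ge s\}\le\beta^+_\theta(a,s)\quad\text{for all }s\in(a,m].
\]
\end{enumerate}
\end{theorem}

For $0<a<s<m$ the optimal bounds for the two signs differ at every $\theta>0$, and both jump at $\theta=0$.

To measure the fall in dimension, let $0\le s<a\le m$ and put
\[
 \alpha(a,s)=\begin{cases}
 0,&m=d-1,\ s<a-1,\\
 \lfloor s/(a-s)\rfloor,&m=d-1,\ a-1\le s<a(1-\frac1m),\\
 m(d-m)-\min\{1,2m(1-s/a)\},&\text{otherwise.}
 \end{cases}
\]

\begin{theorem}\label{thm:fall}
Fix a sign, $\theta\in[0,1]$ and $0\le s<a\le m$. If $E\subset\R^d$ and $\D^{\pm,m}_\theta(E)=a$, then $X=\{V:\D^\pm_\theta(P_VE)\le s\}$ satisfies
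\[
 \dS X\le ms/a,\qquad \dH X\le\alpha(a,s).
\]
If $\theta>0$, and either $m=d-1$ or $s\ge a(1-1/m)$, then $\dH X=\alpha(a,s)$ for some such $E$.
\end{theorem}

For $\theta>0$ and $m\in\{1,d-1\}$, and hence for all projections in $\R^2$ and $\R^3$, these theorems give the optimal bound on both sides of the typical value. For lines they read as follows.

\begin{corollary}
Let $m=1$ and $0<\theta\le1$. Among sets $E$ whose profile of the relevant sign is $a$,
\begin{align*}
 \max_E\dH\{V:\D^\pm_\theta(P_VE)\le s\}&=d-2+\max\{0,2s/a-1\}&&(0\le s<a),\\
 \max_E\dH\{V:\D^+_\theta(P_VE)\ge s\}&=d-2+a\theta+a(1-\theta)/s&&(a<s\le1),\\
 \max_E\dH\{V:\D^-_\theta(P_VE)\ge s\}&=d-2+a/s&&(a<s\le1).
\end{align*}
\end{corollary}

We do not determine the optimal bound for the fall when $\theta=0$, or when $2\le m\le d-2$ and $s<a(1-1/m)$. Nor do we claim that $ms/a$ is optimal.

The proofs use the mixed covering cost of \cite{LX} for both the set and its projections. To bound the rise we truncate the cost of each projected ball, a variant of the fractional moments in \cite{LX}, and integrate against a weighted Schubert content. For the converse we attach a distant piece of a lattice to each member of a Schubert cover. The fall is reduced to a multiplicity estimate for finitely supported measures. The theorem of Ren and Wang enters only in the bound $\dH X\le\alpha(a,s)$.

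We write $k=d-m$ and $G=G(d,m)$, denote the mass of a measure by $\|\mu\|$, and give the empty set dimension zero. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on fixed data such as $d$ and the exponents, but never on a scale.

Sections~\ref{sec:schubert} and~\ref{sec:cover} treat the Schubert dimension and the profiles. Theorems~\ref{thm:rise}, \ref{thm:fall} and~\ref{thm:main} are proved in Sections~\ref{sec:rise}, \ref{sec:fall} and~\ref{sec:main}. Section~\ref{sec:app} applies them to restricted families of projections.

\section{Basic properties of the Schubert dimension}\label{sec:schubert}

\subsection{Comparison with Hausdorff dimension}
Give $G$ the metric $\|P_V-P_W\|$. For an $m\times k$ matrix $T$ with Euclidean norm $|T|\le1$, let
\[
 \pi_T(x',x'')=x'+Tx''\quad(x'\in\R^m,\ x''\in\R^k),\qquad V_T=(\ker\pi_T)^\perp.
\]
The chart $T\mapsto V_T$ is bi-Lipschitz, and finitely many rotations of $\{V_T:|T|\le1/4\}$ cover $G$. Since $\pi_T\pi_T^*=I+TT^*$, we have $|P_{V_T}z|\le|\pi_Tz|\le\sqrt2|P_{V_T}z|$.

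\begin{lemma}\label{lem:schubert}
For $\rho\le1$, the set $\Omega(e,\rho)$ is covered by $O(\rho^{-m(k-1)})$ balls of radius $\rho$. For every $X\subset G$,
\[
 \dH X-m(k-1)\le\dS X\le\min\{m,\dH X\}.
\]
\end{lemma}
\begin{proof}
If $V_T\in\Omega(e,\rho)$, then $|e'+Te''|\le\sqrt2\rho$. For $\rho\le1/10$ this forces $|e''|\ge1/4$. Hence $T$ is within $O(\rho)$ of the affine space $\{T:Te''=-e'\}$, which has dimension $m(k-1)$. This gives the covering statement and the left inequality. Next, $B(V,\rho)\subset\Omega(e,\rho)$ when $e\perp V$, so $\dS X\le\dH X$. Finally, every $V^\perp$ meets the unit sphere of a fixed $(m+1)$-dimensional subspace. A $\rho$-net of that sphere gives a cover of $G$ by $O(\rho^{-m})$ sets $\Omega(e,\rho)$.
\end{proof}

Call $X$ \emph{$b$-thin} if there are sets $\Omega(e_i,\rho_i)$, with $\rho_i\le1$ and $\sum_i\rho_i^{b'}<\infty$ for all $b'>b$, such that each $V\in X$ lies in infinitely many of them. If $\dS X<b$, then $X$ is $b$-thin: list together covers whose $b$-sums are at most $2^{-l}$, $l\ge1$.

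For $0\le b<m$, fix a compact set $Y_b\subset B(0,1/2)\subset\R^m$ of Hausdorff dimension $b$ that is covered by $O(\rho^{-b})$ balls of each radius $\rho\le1$. A product of self-similar Cantor sets, or a point, will do. Let $F_b$ consist of the unit vectors in the directions $(-y,1,0,\dots,0)$, $y\in Y_b$, and put
\[
 X_b=\{V:V^\perp\cap F_b\ne\varnothing\}.
\]
Taking $2^{-l}$-nets of $F_b$ shows that $X_b$ is $b$-thin. It contains every $V_T$ for which the first column of $T$ is in $Y_b$. With Lemma~\ref{lem:schubert}, this gives
\begin{equation}\label{eq:Xb}
 \dS X_b=b,\qquad\dH X_b=m(k-1)+b.
\end{equation}

\subsection{Weighted contents}
An \emph{upper integral} is a monotone, positively homogeneous, countably subadditive functional $\Lambda$ on the functions $G\to[0,\infty]$. We write $\Lambda(X)=\Lambda(\ind_X)$. Markov's inequality and the first Borel--Cantelli lemma hold with their usual proofs. A finite Borel measure defines an upper integral, and so does
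\[
 \Lambda_b(g)=\inf\Big\{\sum_iw_i\rho_i^b:w_i\ge0,\ g\le\sum_iw_i\ind_{\Omega(e_i,\rho_i)}\Big\}\qquad(b>0).
\]
This functional is modelled on weighted Hausdorff measure \cite[Chapter~8]{Mattila}. Clearly $\Lambda_b(\Omega(e,\rho))\le\rho^b$.

\begin{lemma}\label{lem:weighted}
If $\Lambda_b(X)=0$, then $\dS X\le b$. Moreover, for $q>b$ and $A>0$,
\begin{equation}\label{eq:power}
 \Lambda_b\big(\min\{1,A|P_Ve|^{-q}\}\big)\lesssim A^{b/q}.
\end{equation}
\end{lemma}
\begin{proof}
We use the greedy rounding of fractional covers \cite{Lovasz}. Suppose that $\ind_X\le\sum_iw_i\ind_{\Omega(e_i,\rho_i)}$. At the cost of a factor $2^b$, assume that each $\rho_i$ is $2^{-l}$ for some $l\ge0$. Let $W_l$ be the total weight at level $l$. Let $X^l$ be the set where the terms of level $l$ sum to at least $\epsilon_l=\frac12(l+1)^{-2}$. Then $X\subset\bigcup_lX^l$.

If $X^l\ne\varnothing$, then $W_l\ge\epsilon_l$. Take a maximal $2^{-l}$-separated subset of $X^l$; it has $O(2^{lmk})$ points. By averaging, any subset of it has a proportion at least $\epsilon_l/W_l$ in a single set $\Omega(e_i,2^{-l})$. Repeated selection therefore covers it by $O((l+1)^3W_l)$ such sets, and doubling their widths covers $X^l$. For $b'>b$, the resulting cover of $X$ has $b'$-sum
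\[
 \lesssim\sum_l(l+1)^3W_l2^{-lb'}\lesssim\sum_iw_i\rho_i^b.
\]
This proves the first assertion. For the second, put $\rho=A^{1/q}$. The function in \eqref{eq:power} is at most $\sum_{l\ge0}2^{-lq}\ind_{\Omega(e,2^{l+1}\rho)}$.
\end{proof}

\section{Covering functionals and dimension profiles}\label{sec:cover}

\subsection{A common covering formula}
For $0<s<m$ and $0<\Delta\le1$ let
\[
 \psi^s_\Delta(\xi)=\max\{\xi^s,\Delta^{s-m}\xi^m\}=\Delta^s\max\{(\xi/\Delta)^s,(\xi/\Delta)^m\}.
\]
This is the mixed cost of \cite{LX}, rescaled. For $R\ge1$, $\Delta\le\Delta'$ and $0<t<s$, these expressions give
\begin{gather}
 R^s\psi^s_\Delta(\xi)\le\psi^s_\Delta(R\xi)\le R^m\psi^s_\Delta(\xi),\qquad
 \psi^s_{\Delta'}\le\psi^s_\Delta\le(\Delta'/\Delta)^m\psi^s_{\Delta'},\label{eq:psi1}\\
 \psi^s_\Delta\le\Delta^{s-t}\psi^t_\Delta,\qquad(\psi^s_\Delta)^{t/s}\le\psi^t_\Delta.\label{eq:psi2}
\end{gather}
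Let $\M^s_n(E;\Delta)$ be the infimum of $\sum_i\psi^s_\Delta(r_i/2^n)$ over finite covers of $E\cap S_n$ by balls with arbitrary centres and radii $r_i\ge1$. Put
\[
 \Sigma^{s,\theta}_N(E)=\sum_{n\ge N}\M^s_n(E;2^{-N\theta}).
\]
If $\mu$ is a measure on $E\cap S_n$ with
\begin{equation}\label{eq:frostman}
 \mu(B(x,r))\le\psi^s_\Delta(r/2^n)\qquad(x\in\R^d,\ r\ge1),
\end{equation}
then $\|\mu\|\le\M^s_n(E;\Delta)$. Frostman's construction gives the converse.

\begin{lemma}\label{lem:frostman}
Some finitely supported $\mu$ on $E\cap S_n$ satisfies \eqref{eq:frostman} and $\|\mu\|\gtrsim\M^s_n(E;\Delta)$.
\end{lemma}
\begin{proof}
In each unit dyadic cube meeting $E\cap S_n$, put mass $\psi^s_\Delta(2^{-n})$ at one point of that set. For $l=1,\dots,n$ in turn, scale the mass of each dyadic cube of side $2^l$ down to $\psi^s_\Delta(2^{l-n})$ if it exceeds this value. At the end, the maximal cubes that carry exactly their permitted mass are disjoint and cover $E\cap S_n$. By \eqref{eq:psi1} the total mass is $\gtrsim\M^s_n(E;\Delta)$, and \eqref{eq:frostman} holds after division by a constant.
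\end{proof}

The next statement recasts the covering--capacity comparison of \cite[Section~3]{LX}.

\begin{proposition}\label{prop:cover}
For every $E\subset\R^d$, with $s$ ranging over $(0,m)$ and $\inf\varnothing=m$,
\begin{align}
 \D^{-,m}_\theta(E)&=\inf\{s:\liminf_N\Sigma^{s,\theta}_N(E)=0\},\label{eq:minus}\\
 \D^{+,m}_\theta(E)&=\inf\{s:\lim_N\Sigma^{s,\theta}_N(E)=0\}
 =\inf\Big\{s:\sum_n\M^s_n(E;2^{-n\theta})<\infty\Big\}.\label{eq:plus}
\end{align}
Each condition holds for all $s$ above its infimum. If $F\subset V\in G$, then $\D^\pm_\theta(F)=\D^{\pm,m}_\theta(F)$. Also $\D^{\pm,m}_0(E)=\min\{m,\hDim E\}$.
\end{proposition}
\begin{proof}
Let $t<s$ and $2^{-n}\le\Delta\le1$, and put $\mathcal C=2^{-nt}C^{t,m}_{2^n\Delta}(E\cap S_n)$. The kernel of this capacity is $2^{-nt}/\psi^t_\Delta(\langle z\rangle/2^n)$. We claim that
\begin{equation}\label{eq:cap}
 \mathcal C\le2^m\M^t_n(E;\Delta),\qquad \M^s_n(E;\Delta)\lesssim\Delta^{s-t}\log(2/\Delta)\,\mathcal C.
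\end{equation}
Given a cover and a probability measure $\mu$, split the support into pieces $A_i\subset B(x_i,r_i)$. The energy is at least $2^{-m-nt}\sum_i\mu(A_i)^2/\psi^t_\Delta(r_i/2^n)$, and Cauchy--Schwarz gives the first inequality. The measure of Lemma~\ref{lem:frostman} has potential
\[
 \lesssim2^{-nt}\sum_{l=0}^{n+1}\frac{\psi^s_\Delta(2^{l-n})}{\psi^t_\Delta(2^{l-n})}
 =2^{-nt}\sum_{l=0}^{n+1}\min\{2^{l-n},\Delta\}^{s-t}\lesssim2^{-nt}\Delta^{s-t}\log(2/\Delta)
\]
on $S_n$. Normalizing it gives the second inequality.

Take $\Delta=2^{-N\theta}$ and sum \eqref{eq:cap} over $n\ge N$. If $\theta>0$, the factor $2^{-N\theta(s-t)}$ turns a nonpositive growth rate at $t$ into convergence to zero at $s$, along the same sequence of $N$. If $\theta=0$, each sum is the tail of a fixed series with finite terms, so it tends to zero or is always infinite. This proves \eqref{eq:minus} and the first formula in \eqref{eq:plus}. The second is immediate for $\theta=0$. For $\theta>0$ it follows from \eqref{eq:psi2} and
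\[
 \M^s_N(E;2^{-N\theta})\le\Sigma^{s,\theta}_N(E)\le\sum_{n\ge N}\M^s_n(E;2^{-n\theta}).
\]
Monotonicity in $s$ also follows from \eqref{eq:psi2}.

For $F\subset V$, the part of $F\cap S_n$ in a ball of radius $r$ is covered by $O((r/r')^m)$ balls of radius $r'=\min\{r,2^{n-N\theta}\}$ centred in $F\cap S_n$. Hence $\mathcal H^{s,\theta}_{n,N}(F)\asymp\M^s_n(F;2^{-N\theta})$. Covering by unit balls shows that $\D^\pm_\theta(F)\le m$. The preceding paragraph, with \eqref{eq:psi2} in place of \eqref{eq:cap}, now identifies $\D^\pm_\theta(F)$ with the profile. The last assertion holds because $\M^s_n(E;1)\asymp\mathcal H^{s,0}_{n,n}(E)$.
\end{proof}

\subsection{Stability}
\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item The profiles are nondecreasing in $\theta$ and continuous on $(0,1]$.
\item They do not change if $E$ is altered on a bounded set, or replaced by a set at finite Hausdorff distance. Also $\D^{\pm,m}_\theta(E\cup E')\le\max\{\D^{\pm,m}_\theta(E),\D^{+,m}_\theta(E')\}$.
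\item Let $E_1,E_2,\dots\subset\R^d$ and let $\Theta\subset[0,1]$ be countable. Some set $E$ contains all but a bounded part of each $E_l$ and satisfies $\D^{+,m}_\theta(E)=\sup_l\D^{+,m}_\theta(E_l)$ for $\theta\in\Theta$.
\item For every $E$, the functions $V\mapsto\D^\pm_\theta(P_VE)$ are Borel.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is \cite[Proposition~3.2]{LX}. Monotonicity follows from \eqref{eq:psi1}. If $0<\theta<\varphi$ and $\varphi(m-t)=\theta(m-s)$, then $\psi^t_{2^{-N\varphi}}\le\psi^s_{2^{-N\theta}}$. So a profile increases by at most $m(1-\theta/\varphi)$ between $\theta$ and $\varphi$.

(2) If $E'$ lies in a bounded neighbourhood of $E$, then enlarging the covering balls gives $\Sigma^{s,\theta}_N(E')\lesssim\Sigma^{s,\theta}_{N-1}(E)$ for large $N$. The union bound follows from subadditivity.

(3) Enumerate the pairs $(\theta,t)$ with $\theta\in\Theta$, $t$ rational and $\sup_l\D^{+,m}_\theta(E_l)<t<m$. Remove from $E_l$ a ball so large that, for the first $l$ pairs, the series in \eqref{eq:plus} is at most $2^{-l}$. Let $E$ be the union of the remainders.

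(4) By (2) we may take $E$ countable. The family of unit dyadic cubes meeting $P_VE\cap S_j$ is then a Borel function of $V$. It determines $\M^s_j(P_VE;\Delta)$ up to a constant factor.
\end{proof}

\subsection{Two model constructions}
Let $\mathbb L$ be the set of points of $\Z^d$ with at most $m$ nonzero coordinates. By the Cauchy--Binet formula, every $P_V$ is bi-Lipschitz on some coordinate $m$-plane, with a constant depending only on $d$.

\begin{lemma}\label{lem:Ea}
For $0\le a<m$ there is a set $E^a$ all of whose profiles equal $a$, and such that $\D^\pm_\theta(P_VE^a)\ge a$ for all $V$ and $\theta$.
\end{lemma}
\begin{proof}
Put $h_n=2^{n(1-a/m)-2}$ and $E^a=\bigcup_n(h_n\mathbb L\cap S_n)$. The $n$th piece has $\asymp2^{na}$ points, so covers by unit balls show that the profiles are at most $a$. Let $a>0$. The projection of the $n$th piece contains $\asymp2^{na}$ points of norm $\asymp2^n$ at mutual distances $\gtrsim h_n$. Their normalized counting measure gives a ball of radius $r\ge1$ mass
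\[
 \lesssim\max\{2^{-na},(r/2^n)^m\}\le\psi^a_1(r/2^n).
\]
So $\sum_j\M^a_j(P_VE^a;1)$ diverges. The same argument applies to $E^a$ itself. Monotonicity in $\theta$ completes the proof.
\end{proof}

Now fix $\theta>0$ and a sign. Take integers with $N_1$ large and $N_{i+1}\ge(i+1)N_i$, and put $\Delta_i=2^{-N_i\theta}$. Let $n_i=N_i$ for the upper sign and $n_i=N_{i+1}-1$ for the lower sign. Given finite sets $Z_i\subset\{0.7\le|z|\le0.8\}$, define
\begin{equation}\label{eq:blocks}
 E=\bigcup_i\bigcup_{z\in Z_i}B(2^{n_i}z,2^{n_i}\Delta_i).
\end{equation}
The $i$th piece lies in $S_{n_i}$, and all radii are at least one.

\begin{lemma}\label{lem:blocks}
For this sign and parameter, and for $a,s\in[0,m]$, the following hold.
\begin{enumerate}
\item If $\#Z_i\lesssim\Delta_i^{-a}$, then $\D^{\pm,m}_\theta(E)\le a$.
\item If $\#Z_i\asymp\Delta_i^{-a}$ and $\#(Z_i\cap B(x,R\Delta_i))\lesssim R^m$ for all $x$ and $R\ge1$, then $\D^{\pm,m}_\theta(E)=a$.
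\item If $|P_Vz|\gtrsim1$ on $\bigcup_iZ_i$, and $P_VZ_i$ is covered by $O(\Delta_i^{-s})$ balls of radius $\Delta_i$, then $\D^\pm_\theta(P_VE)\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t>a$ and $l\ge i$, the defining balls give $\M^t_{n_l}(E;\Delta_i)\lesssim\Delta_l^{t-a}$. For the upper sign the series in \eqref{eq:plus} therefore converges. For the lower sign, $\Sigma^{t,\theta}_{N_i}(E)\lesssim\sum_{l\ge i}\Delta_l^{t-a}\to0$. This proves (1). The same computation proves (3), since the $i$th piece projects into shells $S_j$ with $n_i-O(1)\le j\le n_i$.

For (2), let $0<t<a$ and spread mass $\Delta_i^t$ uniformly over each ball of the $i$th piece. A ball of radius $2^{n_i}\xi$ has mass $\lesssim\psi^t_{\Delta_i}(\xi)$. Hence $\Sigma^{t,\theta}_N(E)\ge\M^t_{n_i}(E;\Delta_i)\gtrsim\Delta_i^{t-a}$ whenever $N_i\le N\le n_i$. These are infinitely many $N$ for the upper sign, and all large $N$ for the lower sign.
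\end{proof}

\section{Proof of Theorem \ref{thm:rise}}\label{sec:rise}

For $0<s<m$ put
\begin{equation}\label{eq:q}
 q=\begin{cases}s,&\theta=0,\\ m-\theta(m-s),&\theta>0,\text{ upper sign},\\ m,&\theta>0,\text{ lower sign}.\end{cases}
\end{equation}
Then $q\ge s$ and $\beta^\pm_\theta(a,s)=aq/s$. In the middle case,
\begin{equation}\label{eq:psiq}
 \psi^s_{2^{-j\theta}}(r/2^j)=\max\{r^s2^{-js},r^m2^{-jq}\}.
\end{equation}

\subsection{The upper estimate}
Let $a=\D^{\pm,m}_\theta(E)<t<s<m$ and $b=tq/s$. We prove that
\begin{equation}\label{eq:risenull}
 \Lambda_b\{V:\D^\pm_\theta(P_VE)>s\}=0.
\end{equation}
Letting $t\downarrow a$, and letting $s$ increase to the value in the theorem, then gives both inequalities in Theorem~\ref{thm:rise}(1), by Lemmas~\ref{lem:weighted} and~\ref{lem:schubert}. The signs agree at $\theta=0$, and we treat that case with the upper sign.

After doubling radii, we may assume that balls covering $E\cap S_n$ are centred in $S_n$. Let $B=B(x,r)$ be such a ball, used with the parameter $\Delta$. Put $\xi=r/2^n$ and $p=|P_Vx|/2^n\le1$, and define
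\[
 g_B(V)=\min\{1,\psi^s_\Delta(\xi)p^{-q}\}.
\]
By \eqref{eq:power} and \eqref{eq:psi2},
\begin{equation}\label{eq:oneball}
 \Lambda_b(g_B)\lesssim\psi^s_\Delta(\xi)^{t/s}\le\psi^t_\Delta(\xi).
\end{equation}

Suppose that $g_B(V)<2^{-m}$. Then $(\xi/p)^s<2^{-m}$, so $r<|P_Vx|/2$. Hence $P_VB$ meets at most three shells $S_j$, and they satisfy $r<2^j\asymp p2^n$. For these $j$ we have
\begin{equation}\label{eq:target}
 \begin{aligned}
 \psi^s_{2^{-j\theta}}(r/2^j)&\lesssim g_B(V)&&\text{for the upper sign, if }\Delta=2^{-n\theta},\\
 \psi^s_\Delta(r/2^j)&\lesssim g_B(V)&&\text{for the lower sign.}
 \end{aligned}
\end{equation}
The first line follows from \eqref{eq:psiq} if $\theta>0$, and from $\psi^s_1(r/2^j)=(r/2^j)^s$ if $\theta=0$. The second follows from \eqref{eq:psi1}.

For the upper sign, use \eqref{eq:plus} to choose covers of all the shell pieces with $\sum_B\psi^t_{2^{-n\theta}}(\xi)<\infty$. By \eqref{eq:oneball}, $\sum_Bg_B(V)<\infty$ outside a $\Lambda_b$-null set. For such $V$, only finitely many balls have $g_B(V)\ge2^{-m}$, and their union is bounded. By \eqref{eq:target}, the projections of the other balls show that $\sum_j\M^s_j(P_VE;2^{-j\theta})<\infty$.

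For the lower sign, choose $N_i\to\infty$ with $\Sigma^{t,\theta}_{N_i}(E)<2^{-i}$. Let $\mathcal B_i$ be a corresponding cover of the pieces $E\cap S_n$, $n\ge N_i$, with $\Delta=2^{-N_i\theta}$. By \eqref{eq:oneball}, $\sum_{B\in\mathcal B_i}g_B(V)\to0$ outside a $\Lambda_b$-null set. Since $|P_Vx|\le|x|$, the projections of the balls in $\mathcal B_i$ cover $P_VE\cap S_j$ for every $j\ge N_i$. Thus \eqref{eq:target} gives $\Sigma^{s,\theta}_{N_i}(P_VE)\to0$. In both cases Proposition~\ref{prop:cover} yields \eqref{eq:risenull}.

\subsection{Sets attached to a Schubert cover}
\begin{lemma}\label{lem:attach}
Let $X\subset G$ be $b$-thin, where $0\le b<m$.
\begin{enumerate}
\item There is a set $E$ with $\D^{+,m}_1(E)\le b$ and $P_VE=V$ for all $V\in X$. It is covered by unit balls whose centres $y$ satisfy $\sum\langle y\rangle^{-t}<\infty$ for every $t>b$.
\item Let $0<\theta<1$, $0<s<m$ and $q=m-\theta(m-s)$. There is a set $E$ with
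\[
 \D^{+,m}_\theta(E)\le bs/q,\qquad\D^{+,m}_1(E)\le s+m\theta,\qquad\D^+_\theta(P_VE)\ge s\quad(V\in X).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega(e_i,\rho_i)$ be as in the definition of thinness, so that $\rho_i\to0$.

(1) Put $U_i=1+\log(1/\rho_i)$ and $E=\bigcup_iB(U_i\rho_i^{-1}e_i,2U_i)$. If $V\in\Omega(e_i,\rho_i)$, then $P_VE\supset V\cap B(0,U_i)$. So $P_VE=V$ on $X$. For large $i$, the $i$th ball is covered by $O(U_i^d)$ unit balls at distance $\gtrsim\rho_i^{-1}$ from the origin. Since $\sum_iU_i^d\rho_i^t<\infty$ for $t>b$, the remaining claims follow.

(2) Put $\tau=\theta s/q\le\theta$ and
\[
 R_i=\rho_i^{-1/\tau},\qquad U_i=\rho_iR_i=R_i^{1-\tau},\qquad r_i=R_i^{1-\theta}=U_i^{q/m},\qquad h_i=U_i^{(q-s)/m}.
\]
Let $E=\bigcup_iA_i$, where $A_i=R_ie_i+(h_i\mathbb L\cap B(0,r_i))$. The set $A_i$ has $\asymp(r_i/h_i)^m=U_i^s$ points, and for large $i$ they have norm $\asymp R_i$.

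Covering $A_i$ by one ball of radius $r_i$ contributes $O(R_i^{-\theta t})=O(\rho_i^{tq/s})$ to the series in \eqref{eq:plus} at exponent $t$. Hence $\D^{+,m}_\theta(E)\le bs/q$. Covering it by unit balls contributes $O(R_i^{s-t})=O(\rho_i^{(t-s)/\tau})$ at parameter one. Hence $\D^{+,m}_1(E)\le s+b\tau\le s+m\theta$.

Let $V\in\Omega(e_i,\rho_i)$. Then $P_VA_i\subset B(0,2U_i)$, and this set contains $\asymp U_i^s$ points at mutual distances $\gtrsim h_i$. By \eqref{eq:psiq}, their normalized counting measure $\mu_i$ satisfies
\[
 \mu_i(B(y,r))\lesssim\max\{U_i^{-s},r^mU_i^{-q}\}\lesssim\psi^s_{2^{-j\theta}}(r/2^j)\qquad(r\ge1,\ 2^j\le4U_i).
\]
Thus $\mu_i(S_j)\lesssim\M^s_j(P_VE;2^{-j\theta})$ for all $j$, and the $\mu_i$-mass of any fixed ball tends to zero. If $V\in X$, we may take $i$ arbitrarily large. Every tail of $\sum_j\M^s_j(P_VE;2^{-j\theta})$ is then $\gtrsim1$, so the series diverges.
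\end{proof}

\subsection{Sharpness}
Let $b=\beta^\pm_\theta(a,s)<m$. By \eqref{eq:Xb}, it suffices to find $E$ with profile at most $a$ and $\D^\pm_\theta(P_VE)\ge s$ on $X_b$. Adding $E^a$ then makes the profile exactly $a$. For $\theta=0$, and for the upper sign with $\theta=1$ or $s=m$, we have $b=a$ and Lemma~\ref{lem:attach}(1) applies. Lemma~\ref{lem:attach}(2) covers the other cases of the upper sign.

It remains to treat the lower sign with $\theta>0$, where $b=am/s$. In \eqref{eq:blocks}, let $Z_i$ be $\frac34$ times the union of a $\Delta_i^{s/m}$-net of $F_b$ and a fixed $\frac1{10}$-net of the unit sphere. Then $\#Z_i\lesssim\Delta_i^{-a}$, so $\D^{-,m}_\theta(E)\le a$.

Fix $V\in X_b$ and $0<t<s$. Let $N_i\le N<N_{i+1}$ and $\Delta=2^{-N\theta}\le\Delta_i$. Since $\psi^t_\Delta(\xi)\ge\Delta^{t-m}\xi^m$,
\begin{equation}\label{eq:volume}
 \M^t_j(P_VE;\Delta)\gtrsim\Delta^{t-m}2^{-jm}\operatorname{vol}_m(P_VE\cap S_j).
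\end{equation}
The first net puts a ball of $V$ of radius $r=2^{n_i}\Delta_i$ inside $P_VE\cap B(0,2^{n_i+1}\Delta_i^{s/m})$. This ball contains a ball of radius $r/4$ at distance at least $r/2$ from the origin. So some shell $S_j$ with $r/2\le2^j\lesssim2^{n_i}\Delta_i^{s/m}$ contains volume $\gtrsim r^m$ of $P_VE$. For large $i$ we have $j\ge N_{i+1}/2$. If $N\le N_{i+1}/2$, then \eqref{eq:volume} gives
\[
 \Sigma^{t,\theta}_N(P_VE)\gtrsim\Delta^{t-m}\Delta_i^{m-s}\ge\Delta^{t-s}\ge1.
\]
The second net puts a ball of radius $r$ inside $P_VE\cap S_{n_i}$, and $n_i\ge N$. If $N>N_{i+1}/2$ and $i$ is large, then \eqref{eq:volume} gives $\Sigma^{t,\theta}_N(P_VE)\gtrsim\Delta^{t-m}\Delta_i^m\ge1$. Hence $\D^-_\theta(P_VE)\ge t$. Letting $t\uparrow s$ completes part (1).

\subsection{Prescribed lower bounds}
Necessity in Theorem~\ref{thm:rise}(2) follows from part (1). For sufficiency, note that $\beta^+_\theta(a,s)$ is strictly decreasing in $s$, because $a>0$ and $\theta<1$. For rational $s,s'$ with $a<s<s'<m$, the set $\{f\ge s'\}$ is therefore $\beta^+_\theta(a,s)$-thin. Lemma~\ref{lem:attach}(2) gives a set with upper profile at most $a$ whose projections have upper dimension at least $s$ on $\{f\ge s'\}$. Apply Lemma~\ref{lem:stable}(3) to these countably many sets and $E^a$. The resulting set has profile $a$. The former sets give the required bound where $f>a$, and $E^a$ gives it where $f\le a$.\qed

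\section{Proof of Theorem \ref{thm:fall}}\label{sec:fall}

\subsection{Reduction to a multiplicity estimate}
Let $\nu$ be a finitely supported measure, $\pi$ a linear map and $H>0$. Let $\ex(\nu,\pi,H)$ be the least mass of a set of atoms whose removal leaves mass at most $H$ in $\pi^{-1}(B)$ for every unit ball $B$. It is lower semicontinuous in $\pi$. For $K,L\ge1$ we consider measures with
\begin{equation}\label{eq:KT}
 \operatorname{supp}\nu\subset B(0,L^K),\qquad\nu(B(x,R))\le\min\{R,L\}^m\quad(x\in\R^d,\ R\ge1).
\end{equation}
Let $0<\sigma<1$. Call an upper integral $\Lambda$ \emph{$(\sigma,K)$-spreading} if there are $C,\varepsilon>0$ such that
\begin{equation}\label{eq:spread}
 \Lambda(\Omega(e,\rho))\le C\rho^\varepsilon,\qquad
 \Lambda\big(\ex(\nu,P_V,CL^{m(1-\sigma)})\big)\le CL^{-\varepsilon}\|\nu\|
\end{equation}
for all $e$, $\rho$, $L$ and all $\nu$ satisfying \eqref{eq:KT}. Only large $L$ need be checked.

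\begin{proposition}\label{prop:reduce}
If $0<t<\D^{\pm,m}_\theta(E)$ and $\Lambda$ is $(\sigma,m/t)$-spreading, then $\D^\pm_\theta(P_VE)\ge\sigma t$ outside a $\Lambda$-null set.
\end{proposition}
\begin{proof}
Put $u=\sigma t$. Let $1\le N'\le N$, $2^{-N}\le\Delta\le1$ and
\[
 0<W<\sum_{n\ge N}\min\{1,\M^t_n(E;\Delta)\}.
\]
We first show that, for some $c_1,\varepsilon_1>0$ independent of these data,
\begin{equation}\label{eq:tail}
 \Lambda\Big\{V:\sum_{j\ge N'}\M^u_j(P_VE;\Delta)<c_1W\Big\}\lesssim\Delta^{\varepsilon_1}+2^{-\varepsilon_1(N-N')}.
\end{equation}
Lemma~\ref{lem:frostman} gives measures $\mu_n$ on finitely many of the sets $E\cap S_n$, $n\ge N$, which satisfy \eqref{eq:frostman} with exponent $t$ and have $\|\mu_n\|\le1$ and $\sum_n\|\mu_n\|\gtrsim W$.

Let $r\in[1,2^n\Delta]$ be a power of two and put $\xi=r/2^n$. The image of $\xi^{-t}\mu_n$ under $x\mapsto x/r$ satisfies \eqref{eq:KT} with $L=\xi^{-t/m}$ and $K=m/t$. By \eqref{eq:spread}, for each $V$ we can remove atoms of $\mu_n$ so that every ball of radius $r$ in $V$ receives projected mass $O(\xi^u)$. The removed mass has upper integral $O(\xi^{\varepsilon t/m}\|\mu_n\|)$. Do this for all $n$ and $r$; the sum over $r$ is geometric. Also remove the atoms $x$ with $|P_Vx|<2^{N'}$, which requires $V\in\Omega(x/|x|,2^{N'-N+1})$. By Markov's inequality, half of the total mass survives, except on a set whose $\Lambda$-value is bounded as in \eqref{eq:tail}.

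Let $\mu_n^V$ be the projection of the surviving part of $\mu_n$. Subdividing balls in the $m$-dimensional space $V$ gives $\mu^V_n(B(y,r))\lesssim\psi^u_\Delta(r/2^n)$ for all $r\ge1$. Only indices $n\ge j$ contribute to $S_j$. So \eqref{eq:psi1} gives
\[
 \sum_n\mu^V_n(B(y,r)\cap S_j)\lesssim\sum_{n\ge j}2^{-(n-j)u}\psi^u_\Delta(r/2^j)\lesssim\psi^u_\Delta(r/2^j).
\]
Thus $\sum_n\mu^V_n(S_j)\lesssim\M^u_j(P_VE;\Delta)$. Summing over $j\ge N'$ proves \eqref{eq:tail}.

Suppose that $\theta>0$. By Proposition~\ref{prop:cover} and \eqref{eq:psi2}, $\Sigma^{t,\theta}_N(E)\ge1$ for all large $N$ in the lower case, and for infinitely many $N$ in the upper case. For these $N$, apply \eqref{eq:tail} with $W=1/2$, $\Delta=2^{-N\theta}$ and $N'=N-\lfloor\sqrt N\rfloor$. The errors are summable. Outside a $\Lambda$-null set, \eqref{eq:psi1} and \eqref{eq:psi2} therefore give
\[
 \Sigma^{u',\theta}_{N'}(P_VE)\gtrsim2^{N'\theta(u-u')-m\sqrt N}\longrightarrow\infty\qquad(0<u'<u)
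\]
along these $N$. When $N$ runs through all large integers, so does $N'$. This settles both signs.

If $\theta=0$, then $\sum_n\M^t_n(E;1)$ diverges, so $W$ may be arbitrarily large. Take $N'=1$ and $\Delta=2^{-N}$. For every $A$, \eqref{eq:tail} and \eqref{eq:psi1} give $\Lambda\{V:\sum_j\M^u_j(P_VE;1)\le A\}\lesssim2^{-\varepsilon_1N}$. Letting $N\to\infty$ shows that this series diverges outside a $\Lambda$-null set.
\end{proof}

\subsection{The Schubert bound}\label{sec:kaufman}
We use Kaufman's energy argument \cite{Kaufman}. Let $0<b<m$ and $\sigma<b/m$. For $\nu$ as in \eqref{eq:KT} and $H=L^{m(1-\sigma)}$, put
\begin{equation}\label{eq:heavy}
 A_V=\{x\in\operatorname{supp}\nu:\nu\{y:|P_V(x-y)|\le2\}>H\}.
\end{equation}
Then $\ex(\nu,P_V,H)\le\nu(A_V)$, and summation over dyadic distances gives
\[
 \Lambda_b(\nu(A_V))\lesssim H^{-1}\iint\langle x-y\rangle^{-b}\,d\nu\,d\nu\lesssim H^{-1}L^{m-b}\|\nu\|=L^{m\sigma-b}\|\nu\|.
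\]
So $\Lambda_b$ is $(\sigma,K)$-spreading for every $K$. Let $X$ be as in Theorem~\ref{thm:fall}. If $b>ms/a$, we can choose $\sigma<b/m$ and $t<a$ with $\sigma t>s$. Then $\Lambda_b(X)=0$ by Proposition~\ref{prop:reduce}. Hence $\dS X\le ms/a$.

\subsection{A planar estimate}
Let $\delta$ be a dyadic scale. A nonempty family of dyadic $\delta$-squares or $\delta$-intervals is a $(\delta,t,C)$-set if each ball of radius $r\in[\delta,1]$ meets a proportion at most $Cr^t$ of its members. A dyadic $\delta$-tube is the union of the lines $x_2=\tau x_1+y$ with $(\tau,y)$ in a dyadic $\delta$-square of $[-1,1)\times\R$. Families of tubes are identified with families of such squares.

\begin{theorem}[Ren and Wang {\cite[Theorem~4.1]{RW}}]\label{thm:RW}
Let $b\in(0,1]$, $t\in(0,2]$ and $\varepsilon>0$. There is $\eta>0$ such that the following holds for small $\delta$. Let $\mathcal P$ be a $(\delta,t,\delta^{-\eta})$-set of squares in $[0,1)^2$. For each $Q\in\mathcal P$, let $\mathcal T(Q)$ be a $(\delta,b,\delta^{-\eta})$-set of $M$ dyadic tubes meeting $Q$. Then
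\[
 \#\bigcup_Q\mathcal T(Q)\gtrsim\delta^{-\min\{t,(t+b)/2,1\}+\varepsilon}M.
\]
\end{theorem}

Write $\varpi_\tau(x)=x_2-\tau x_1$. We need the following standard consequence.

\begin{lemma}\label{lem:RW}
Let $t,b\in(0,1]$ and $u<\min\{t,(t+b)/2\}$. There is $\eta>0$ with the following property. Let $\mu$ and $\lambda$ be measures on $[0,1)^2$ and $[-\frac12,\frac12]$ with $\mu(B(x,r))\lesssim r^t$ and $\lambda(B(\tau,r))\lesssim r^b$ for $r\ge\delta$. Let $A_\tau\subset[0,1)^2$ be sets such that $\mu(A_\tau)$ is Borel in $\tau$ and $\varpi_\tau(A_\tau)$ is covered by $O(\delta^{-u})$ intervals of length $\delta$. Then $\int\mu(A_\tau)\,d\lambda\lesssim\delta^\eta$.
\end{lemma}
\begin{proof}
Suppose that $\delta$ is small and the integral exceeds $\delta^\eta$. In each dyadic $\delta$-interval $I$ of positive mass, choose $\tau_I$ at which $\mu(A_\tau)$ is at least its mean over $I$. Call a $\delta$-square $Q$ incident to $I$ if it meets $A_{\tau_I}$. The sum of $\mu(Q)\lambda(I)$ over incident pairs exceeds $\delta^\eta$.

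Discard the squares and intervals of mass less than $\delta^3$, and pigeonhole. We get families $\mathcal P$ and $\mathcal I$, each with masses constant up to a factor two, on which the sum is at least $\delta^{2\eta}$. Both families have total mass $\gtrsim\delta^{2\eta}$. They are therefore $(\delta,t,O(\delta^{-2\eta}))$- and $(\delta,b,O(\delta^{-2\eta}))$-sets, and a proportion $\gtrsim\delta^{2\eta}$ of the pairs are incident. Hence a proportion $\gtrsim\delta^{2\eta}$ of the squares have at least $M\asymp\delta^{2\eta}\#\mathcal I$ incident intervals.

Keep these squares, with exactly $M$ intervals each. To each kept pair assign the tube of a line of slope $\tau_I$ through a point of $Q\cap A_{\tau_I}$. The hypotheses of Theorem~\ref{thm:RW} hold with constants $O(\delta^{-4\eta})$. However, there are only $O(\delta^{-u}\#\mathcal I)=O(\delta^{-u-2\eta}M)$ tubes. This is a contradiction if $\eta$ is small.
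\end{proof}

The next lemma allows a measure of mass at most $L$ to be spread over a much larger region. We decompose the range of scales, a method used in \cite{KS,OS}. See \cite{OS26} for related estimates under Katz--Tao conditions.

\begin{lemma}\label{lem:plane}
Let $0<c<1$, $\kappa>c/2$ and $K\ge1$. There are $C,\eta_0>0$ with the following property. Let $L\ge2$, and let $\nu$ be finitely supported in $B(0,L^K)\subset\R^2$ with $\nu(B(x,R))\le\min\{R,L\}$ for $R\ge1$. Let $\lambda$ be a measure on $[-\frac12,\frac12]$ with $\lambda(B(\tau,r))\le r^{1-c}$ for $r>0$. Then
\[
 \int\ex(\nu,\varpi_\tau,CL^\kappa)\,d\lambda(\tau)\le CL^{-\eta_0}\|\nu\|.
\]
\end{lemma}
\begin{proof}
Choose $0<\sigma<1-c/2$ with $1-\sigma<\kappa$, and a large integer $J$. Translate the support into $[0,2^Y)^2$, where $Y=\lceil K\log_2L\rceil+1$. For an atom $x$ and an integer $0\le y\le Y$, let $Q_y(x)$ be the dyadic square of side $2^{Y-y}$ containing $x$, and put
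\[
 h_x(y)=\log_2\big(\|\nu\|/\nu(Q_y(x))\big).
\]
For $0\le i\le J$, let $y_i$ be the least minimizer of $h_x(y)-iy/J$, and put $y_{J+1}=Y$. Then $0=y_0\le y_1\le\dots\le y_{J+1}$ and
\begin{equation}\label{eq:slope}
 h_x(y)-h_x(y_i)\ge\tfrac iJ(y-y_i)\qquad(y\ge y_i).
\end{equation}
For $i<J$, minimality of $y_{i+1}$ gives $h_x(y_{i+1})-h_x(y_i)\le\frac{i+1}J(y_{i+1}-y_i)$. Also $\nu(Q_{y_J}(x))\le2^{Y-y_J}$. Hence
\[
 \sum_{i=1}^J\tfrac iJ(y_{i+1}-y_i)\ge h_x(y_J)+Y-y_J-Y/J\ge\log_2\|\nu\|-Y/J.
\]
Call $i\in\{1,\dots,J\}$ long if $y_{i+1}-y_i\ge Y/J^2$. Put $\delta_i=2^{y_i-y_{i+1}}$ and $u_i=\sigma i/J$. The other indices contribute at most $Y/J$ to the sum, so
\begin{equation}\label{eq:product}
 \prod_{i\text{ long}}\delta_i^{u_i}\le\|\nu\|^{-\sigma}2^{2Y/J}.
\end{equation}

Divide the atoms into at most $(Y+1)^J$ classes according to $(y_1,\dots,y_J)$, and fix a class $A$. Let $i$ be long and put $\ell=2^{Y-y_{i+1}}$. Call $x\in A$ \emph{$(i,\tau)$-heavy} if, with $Q=Q_{y_i}(x)$,
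\[
 \nu\{z\in Q:|\varpi_\tau(z-x)|\le4\ell\}>\delta_i^{u_i}\nu(Q).
\]
The $(i,\tau)$-heavy points of a given $Q$ project into $O(\delta_i^{-u_i})$ intervals of length $\ell$. By \eqref{eq:slope}, the measure $\nu|_{A\cap Q}/\nu(Q)$, rescaled to the unit square, satisfies the hypothesis of Lemma~\ref{lem:RW} with $t=i/J$ and $\delta=\delta_i$. Moreover $u_i<t(1-c/2)\le(t+1-c)/2$. Apply that lemma and sum over $Q$, $i$ and $A$. For some $\eta>0$, the mass of all heavy points has $\lambda$-integral
\[
 \lesssim(Y+1)^J2^{-\eta Y/J^2}\|\nu\|\lesssim L^{-\eta_0}\|\nu\|.
\]

Remove the heavy points, and fix a strip $\varpi_\tau^{-1}(I)$ with $|I|=2$. Let $W_i$ be the union of the squares $Q_{y_i}(x)$ over the remaining points $x$ of $A$ in this strip. These sets decrease with $i$. If $i$ is long and $x$ is such a point, then every $z\in W_{i+1}\cap Q_{y_i}(x)$ has $|\varpi_\tau(z-x)|\le2\ell+2\le4\ell$. Since $x$ is not heavy, $\nu(W_{i+1})\le\delta_i^{u_i}\nu(W_i)$. By \eqref{eq:product} and $\|\nu\|\le L$, the total mass remaining in the strip is at most $(Y+1)^JL^{1-\sigma}2^{2Y/J}$. This is $O(L^\kappa)$ if $J$ is large.
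\end{proof}

\subsection{The Hausdorff bound}
As in \cite{CC}, we pass from the plane to higher dimensions. We do so by slicing the space of matrices along random rank-one directions.

\begin{lemma}\label{lem:slice}
Let $0<c_0<c<1$, and let $\lambda$ be a probability measure on $G$ with $\lambda(B(V,r))\lesssim r^{mk-c_0}$. Then $\lambda$ is $(\sigma,K)$-spreading for all $\sigma<1-c/(2m)$ and $K\ge1$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:schubert} gives $\lambda(\Omega(e,\rho))\lesssim\rho^{m-c}$, which is the first condition in \eqref{eq:spread}. For the second we may regard $\lambda$ as a probability measure on $\{|T|\le1/4\}$. Let $\nu$ satisfy \eqref{eq:KT}, with $L\ge2$. Moving $T$ by $L^{-K}$ moves $\pi_Tx$ by at most one on $\operatorname{supp}\nu$. At the cost of a constant factor in the threshold, we may therefore replace $\lambda$ by its convolution $f\,dT$ with a smooth probability density supported in $B(0,L^{-K}/4)$. The new measure lives on $\{|T|\le1/2\}$ and has the same ball growth. In particular,
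\begin{equation}\label{eq:trans}
 \int_{\{|\pi_Tz|\le\rho|z|\}}f\,dT\lesssim\rho^{m-c}\qquad(z\ne0).
\end{equation}
Fix $\kappa$ with $c/2<\kappa<m(1-\sigma)$. Take $\eta_0$ from Lemma~\ref{lem:plane}, with $K+1$ in place of $K$, and put $\eta=\min\{\eta_0/2,m(1-\sigma)-\kappa\}$.

Choose $T$ with density $f$, and independent uniform unit vectors $u\in\R^m$ and $v\in\R^k$. Put $w=uv^*$ and write $T=T_0+\tau w$ with $T_0\perp w$. Then $|T_0|,|\tau|\le1/2$ and
\begin{equation}\label{eq:split}
 \pi_Tx=\Phi x+\varpi_\tau(\Psi x)u,\qquad
 \Phi x=P_{u^\perp}\pi_Tx,\quad\Psi x=(-v\cdot x'',\,u\cdot\pi_{T_0}x).
\end{equation}
The maps $\Phi$ and $\Psi$ depend only on $(u,v,T_0)$.

\emph{Slices of $f$.} Let $\mathcal J=\int_\R f(T+yw)|y|^{c-1}\,dy$. Since $c<1$, averaging first in $u$ and then in $v$ gives $\mathbb E|u\cdot\zeta v|^{-c}\lesssim|\zeta|^{-c}$ for every matrix $\zeta$. Plancherel's theorem and the Fourier formula for Riesz energy yield
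\[
 \mathbb E\mathcal J\asymp\int|\widehat f(\zeta)|^2\,\mathbb E|u\cdot\zeta v|^{-c}\,d\zeta
 \lesssim\iint\frac{f(T)f(T')}{|T-T'|^{mk-c}}\,dT\,dT'\lesssim1.
\]
Thus $\mathbb P\{\mathcal J>L^\eta\}\lesssim L^{-\eta}$. For fixed $(u,v,T_0)$, the measure
\[
 d\lambda'(\tau)=f(T_0+\tau w)\ind_{\{\mathcal J\le L^\eta\}}\,d\tau
\]
gives each interval of radius $r$ mass at most $2L^\eta r^{1-c}$.

\emph{Slices of $\nu$.} We claim that, for $R\ge1$,
\begin{equation}\label{eq:prob}
 \mathbb P\{|\Phi z|\le m,\ |\Psi z|\le R\}\lesssim\langle z\rangle^{1-m}\min\{1,R/\langle z\rangle\}^{2-c}.
\end{equation}
We may assume $|z|\ge1$. Put $R'=\min\{R,|z|\}$. The event forces $|\pi_Tz|\lesssim R'$. Given such a $T$, the condition $|P_{u^\perp}\pi_Tz|\le m$ has probability $\lesssim\langle\pi_Tz\rangle^{1-m}$. The independent condition $|v\cdot z''|\le R$ has probability $\lesssim R'/|z|$, because $|z|\le|\pi_Tz|+2|z''|$. By \eqref{eq:trans}, the left side of \eqref{eq:prob} is therefore
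\[
 \lesssim\frac{R'}{|z|}\sum_{1\le2^l\lesssim R'}2^{l(1-m)}(2^l/|z|)^{m-c}\lesssim|z|^{1-m}(R'/|z|)^{2-c},
\]
as claimed. Summing over dyadic distances and using \eqref{eq:KT}, we obtain for each atom $x$
\[
 \mathbb E\,\nu\{y:|\Phi(x-y)|\le m,\ |\Psi(x-y)|\le R\}\lesssim\min\{R,L\}.
\]
Here the bound $R$ uses $c<1$. The bound $L$ is trivial for $m=1$, and for $m\ge2$ it follows from $\sum_{l\ge0}\min\{2^l,L\}^m2^{l(1-m)}\lesssim L$.

Call $x$ crowded if the mass under the last expectation exceeds $L^\eta\min\{R,L\}$ for some power of two $R\in[1,16L^K]$. The crowded atoms have expected mass $\lesssim L^{-\eta}(\log L)\|\nu\|$.

\emph{Conclusion.} Fix $(u,v,T_0)$ and partition $u^\perp$ into unit cubes $Q$. Let $\nu_Q$ be the image under $\Psi$ of the uncrowded part of $\nu$ in $\Phi^{-1}(Q)$. It is supported in $B(0,L^{K+1})$, and $\nu_Q(B(x,R))\le4L^\eta\min\{R,L\}$ for $R\ge1$. Lemma~\ref{lem:plane}, applied to $\nu_Q/(4L^\eta)$ and $\lambda'/(2L^\eta)$, gives
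\[
 \sum_Q\int\ex(\nu_Q,\varpi_\tau,4CL^{\kappa+\eta})\,d\lambda'(\tau)\lesssim L^{\eta-\eta_0}\|\nu\|\le L^{-\eta}\|\nu\|.
\]
Remove the crowded atoms and those accounted for in this sum. If $\mathcal J>L^\eta$, remove all atoms. By \eqref{eq:split}, the preimage under $\pi_T$ of a unit ball meets $O(1)$ of the sets $\Phi^{-1}(Q)$, so it retains mass $O(L^{\kappa+\eta})$. Integrating over $|T_0|\le1/2$ and over $(u,v)$, we get
\[
 \int\ex(\nu,\pi_T,C'L^{m(1-\sigma)})f(T)\,dT\lesssim L^{-\eta/2}\|\nu\|.\qedhere
\]
\end{proof}

For hyperplanes we also use the Loomis--Whitney inequality. Gan \cite{Gan} makes a similar use of Brascamp--Lieb inequalities.

\begin{lemma}\label{lem:hyper}
Let $m=d-1$ and let $0\le p<m$ be an integer. Let $\lambda$ be a probability measure on $G$ with $\lambda(B(V,r))\lesssim r^b$, where $b>p$. Then $\lambda$ is $(\sigma,K)$-spreading if $\sigma<(p+1)/(p+2)$, and also if $\sigma\le1-K/m$.
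\end{lemma}
\begin{proof}
The first condition in \eqref{eq:spread} follows from Lemma~\ref{lem:schubert}. Under \eqref{eq:KT}, a tube of unit radius has mass $O(L^K)$. This settles the case $\sigma\le1-K/m$.

In the other case, let $A_V$ and $H$ be as in \eqref{eq:heavy}. The set $A_V$ is covered by $O(\|\nu\|/H)$ unit tubes perpendicular to $V$. Put $\omega=\|\nu\|^{-1}\int\nu(A_V)\,d\lambda$. For independent $V_1,\dots,V_{p+2}$ with law $\lambda$, Jensen's inequality gives $\mathbb E\,\nu(\bigcap_iA_{V_i})\ge\omega^{p+2}\|\nu\|$.

Let $0<\rho<1$. With probability $1-O(\rho^{b-p})$, the unit normal of each $V_i$ is at distance at least $\rho$ from the span of the preceding normals. In that case, add an orthonormal basis of their orthogonal complement and consider the lattice generated by all these vectors. Its cells have diameter at most $d$ and volume at least $\rho^d$. Let $\mathcal A\subset\Z^d$ index the cells meeting $\bigcap_iA_{V_i}$, and let $\mathcal A_i$ be its image after deleting the $i$th coordinate. Then $\#\mathcal A_i\lesssim\rho^{-d}\|\nu\|/H$. Shearer's form of the Loomis--Whitney inequality \cite{Shearer} says that $(\#\mathcal A)^{p+1}\le\prod_{i=1}^{p+2}\#\mathcal A_i$. Each cell has mass $O(1)$, so
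\[
 \omega^{p+2}\lesssim\rho^{b-p}+\rho^{-2d}\big(L^mH^{-(p+2)}\big)^{1/(p+1)}.
\]
The bracket is a negative power of $L$. Taking $\rho$ to be a small negative power of $L$ proves \eqref{eq:spread}.
\end{proof}

Let $X$ be as in Theorem~\ref{thm:fall}; it is Borel by Lemma~\ref{lem:stable}(4). Suppose that $\dH X>\alpha(a,s)$. By Frostman's lemma, $X$ carries a probability measure $\lambda$ with ball growth exponent $b$, where $\alpha(a,s)<b<mk$. We find $t<a$ and $\sigma$ such that $\sigma t>s$ and $\lambda$ is $(\sigma,m/t)$-spreading.

In the first case of the definition of $\alpha$, use Lemma~\ref{lem:hyper} with $p=0$, $s+1<t<a$ and $\sigma=1-1/t$. In the second, use it with $p=\lfloor s/(a-s)\rfloor$, for which $(p+1)/(p+2)>s/a$. In the third, use Lemma~\ref{lem:slice} with $c_0=mk-b<c<\min\{1,2m(1-s/a)\}$, for which $1-c/(2m)>s/a$. In each case Proposition~\ref{prop:reduce} gives $\lambda(X)=0$, a contradiction.

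\subsection{Sharpness}
Fix $\theta>0$ and a sign, and write $[L]=\{1,\dots,L\}$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. We use \eqref{eq:blocks} with $Z_i=\frac34\mathbf e_1+\Delta_i\Gamma_i$, where $\Gamma_i\subset\Z^d\cap B(0,\Delta_i^{-1}/20)$. The constants in the side lengths below are taken small enough for this inclusion. Then $|\pi_Tz|\ge1/2$ for $z\in Z_i$ and $|T|\le1$. By Lemma~\ref{lem:blocks}, it suffices to arrange that
\begin{equation}\label{eq:Gamma}
 \#\Gamma_i\asymp\Delta_i^{-a},\qquad\#(\Gamma_i\cap B(x,R))\lesssim R^m\quad(R\ge1),
\end{equation}
and that, for all $T$ in a set of dimension $\alpha(a,s)$, each $\pi_T\Gamma_i$ is covered by $O(\Delta_i^{-s})$ unit balls.

Suppose first that $c=2m(1-s/a)<1$. We adapt the arithmetic example of Kaufman and Mattila \cite{KM}. Choose integers $h_i$ with $L_i=h_i^2\asymp\Delta_i^{-a/m}$, and put
\[
 \Gamma_i=[L_i]^{m-1}\times(h_i[h_i])^2\times\{0\}^{k-1}.
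\]
Then \eqref{eq:Gamma} holds. Let $Q_i=L_i^{(1-c)/2}$. Let $Y$ be the set of $\tau\in[0,1/2]$ which, for every $i$, lie within $1/L_i$ of a fraction with denominator at most $Q_i$. These fractions are $Q_i^{-2}$-separated, and a fixed interval $I$ contains $\gtrsim|I|Q_i^2$ of them once $Q_i$ is large. If $N_i$ grows fast enough, the Cantor set estimate behind Jarn\'ik's theorem \cite[Example~4.6 and Section~10.3]{F03} gives $\dH Y\ge1-c$.

Let the entry $T_{m1}$ lie in $Y$. The last coordinate of $\pi_Tx$ on $\Gamma_i$ is $x_m+T_{m1}x_{m+1}$, and it lies within distance one of $(h_i/l)\Z$ for a single integer $l\le Q_i$. All coordinates are $O(L_i)$. So the number of unit balls needed for $\pi_T\Gamma_i$ is
\[
 \lesssim L_i^{m-1}Q_ih_i=L_i^{m-c/2}\asymp\Delta_i^{-s}.
\]
These $T$ form a set of dimension at least $mk-c=\alpha(a,s)$.

There is nothing to prove when $m=d-1$ and $s<a-1$. In the remaining cases put $p=m-1$ if $s\ge a(1-1/m)$, and $p=\lfloor s/(a-s)\rfloor$ otherwise. Then $\alpha(a,s)=m(k-1)+p$ and $ap/(p+1)\le s$. Consider the matrices $T$ whose first column lies in $\R^p\times\{0\}$. They form a set of dimension $\alpha(a,s)$, and $\pi_T$ maps $W=\operatorname{span}\{\mathbf e_1,\dots,\mathbf e_p,\mathbf e_{m+1}\}$ into $\R^p\times\{0\}$.

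If $a\le p+1$, let $\Gamma_i$ be a lattice cube in $W$ of side $\asymp\Delta_i^{-a/(p+1)}$. Its image needs $O(\Delta_i^{-ap/(p+1)})$ unit balls. If $a>p+1$, then $p<m-1$ and $a-s\le1$. Hence $p+1>s\ge a-1$, that is, $a<p+2$. Let $\Gamma_i$ be the sum of a lattice cube in $W$ of side $\asymp\Delta_i^{-1}$ and a lattice segment of length $\asymp\Delta_i^{p+1-a}$ in the direction $\mathbf e_m$. Its image needs $O(\Delta_i^{1-a})$ unit balls, and $a-1\le s$. In both cases $\Gamma_i$ lies in a coordinate subspace of dimension at most $m$, so \eqref{eq:Gamma} holds.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Rounding a set to $\Z^d$ moves it, and each of its projections, by a bounded amount. So (1) and (2) are equivalent by Lemma~\ref{lem:stable}(2).

Let $E\subset\R^d$. By Proposition~\ref{prop:cover} and Lemma~\ref{lem:stable}(1), both sides of the projection formula are continuous in $\theta\in(0,1]$. Hence $\X(E)$ is the union, over both signs and all rational $\theta\in[0,1]$ and $s\in(0,m)$, of the sets
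\[
 \{V:\D^\pm_\theta(P_VE)\ge s\}\quad(s>a),\qquad\{V:\D^\pm_\theta(P_VE)\le s\}\quad(s<a),
\]
where $a=\D^{\pm,m}_\theta(E)$. By Theorem~\ref{thm:rise} and Section~\ref{sec:kaufman}, their Schubert dimensions are at most $ma/s<m$ and $ms/a<m$, respectively. Thus (1) implies (3).

Conversely, let $X=\bigcup_lX^l$ with $\dS X^l<b_l<m$, so that $X^l$ is $b_l$-thin. Fix $a\in(0,m)$. We make each $X^l$ exceptional at its own parameter. Choose inductively decreasing sequences $s_l\in(a,m)$ and $\theta_l\in(0,1)$ with
\[
 \frac{b_ls_l}{m-\theta_l(m-s_l)}\le a,\qquad s_{l+1}+m\theta_{l+1}<s_l.
\]
This is possible because the fraction tends to $ab_l/m<a$ as $(s_l,\theta_l)\to(a,0)$. Let $E_l$ be given by Lemma~\ref{lem:attach}(2) for $X^l$, $b_l$, $s_l$ and $\theta_l$. Combine these sets into $E$ by Lemma~\ref{lem:stable}(3), with $\Theta=\{\theta_l:l\ge1\}$.

Fix $l$. For $i\le l$, monotonicity gives $\D^{+,m}_{\theta_l}(E_i)\le\D^{+,m}_{\theta_i}(E_i)\le a$. For $i>l$ it gives $\D^{+,m}_{\theta_l}(E_i)\le\D^{+,m}_1(E_i)\le s_{l+1}+m\theta_{l+1}$. Therefore every $V\in X^l$ satisfies
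\[
 \D^{+,m}_{\theta_l}(E)\le s_{l+1}+m\theta_{l+1}<s_l\le\D^+_{\theta_l}(P_VE_l)\le\D^+_{\theta_l}(P_VE).
\]
So $X\subset\X(E)$, and (3) implies (1).\qed

\section{Applications to restricted families}\label{sec:app}

We first identify the measures that can replace $\gamma_{d,m}$. It is enough to test the formula of Daw and Seuret.

\begin{corollary}\label{cor:measure}
For a finite Borel measure $\lambda$ on $G(d,m)$ the following are equivalent.
\begin{enumerate}
\item $\lambda(\X(E))=0$ for every $E\subset\R^d$.
\item For every $E\subset\Z^d$, we have $\hDim P_VE=\min\{m,\hDim E\}$ for $\lambda$-almost every $V$.
\item Every set of Schubert dimension less than $m$ is $\lambda$-null.
\end{enumerate}
They hold if $\lambda(\Omega(e,\rho))\le C_b\rho^b$ for all $e$, $\rho$ and all $b\in(0,m)$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} shows that (3) implies (1), and the case $\theta=0$ of (1) gives (2). If $\dS X<m$, then Lemma~\ref{lem:attach}(1) and rounding give $E\subset\Z^d$ with $\hDim E<m$ and $\hDim P_VE=m$ on $X$. Thus (2) implies (3). The last condition implies (3) by the definition of $\dS$.
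\end{proof}

For compact sets, Marstrand's theorem remains true for almost every direction on a smooth nondegenerate curve \cite{GGW}. At large scales this fails for every such curve when $d\ge3$.

\begin{corollary}
Let $d\ge3$ and let $\gamma:[0,1]\to S^{d-1}$ be of class $C^2$. There is $E\subset\Z^d$ with $\#(E\cap B(0,R))\le R^{1/2+o(1)}$ such that, for every $t$, the set $\{\gamma(t)\cdot x:x\in E\}$ meets every interval of length $2\sqrt d$. In particular, all profiles of $E$ are at most $1/2$, while all these projections have dimension one.
\end{corollary}
\begin{proof}
For each $t_0$ choose a unit vector $e$ perpendicular to $\gamma(t_0)$ and $\gamma'(t_0)$. Then $|e\cdot\gamma(t)|\lesssim|t-t_0|^2$. So, for each $\rho\le1$, the lines $\R\gamma(t)$ are covered by $O(\rho^{-1/2})$ sets $\Omega(e,\rho)$. They therefore form a $\frac12$-thin subset of $G(d,1)$. Apply Lemma~\ref{lem:attach}(1) and round to the nearest lattice points.
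\end{proof}

\end{document}
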